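\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rn}[1]{|\!|\!|#1|\!|\!|_{\alpha}}

\title{A short proof of the large deviation principle\\ for slow-fast rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principle of Yang and Xu for slow-fast rough differential equations driven by mixed fractional Brownian motion with Hurst parameter $H\in(1/3,1/2)$. The assumptions, the H\"older topology and the regime $\delta=o(\ve)$ are unchanged. The slow component is a continuous function of the fractional Brownian rough path and of the averaging error. The Azuma--Hoeffding inequality, on time blocks of length about $\sqrt{\ve\delta}$, shows that this error is superexponentially small, and the contraction principle finishes the proof. Neither a variational representation nor a system with stochastic controls is needed.

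\medskip
\noindent{\bf AMS Math Classification.} 60F10, 60G22, 60H10, 60L20.
\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the following slow-fast rough differential equation (RDE) on $[0,T]$:
\begin{equation}\label{sys}
\left\{
\begin{aligned}
X^{\ve,\delta}_t&=X_0+\int_0^t f_1(X^{\ve,\delta}_s,Y^{\ve,\delta}_s)\,ds+\int_0^t\sqrt\ve\,\sigma_1(X^{\ve,\delta}_s)\,dB^H_s,\\
Y^{\ve,\delta}_t&=Y_0+\frac1\delta\int_0^t f_2(X^{\ve,\delta}_s,Y^{\ve,\delta}_s)\,ds+\frac1{\sqrt\delta}\int_0^t\sigma_2(X^{\ve,\delta}_s,Y^{\ve,\delta}_s)\,dW_s .
\end{aligned}\right.
\end{equation}
Here $B^H$ is the rough path (RP) over a $d$-dimensional fractional Brownian motion (FBM) $b^H$ with $H\in(1/3,1/2)$, and $W$ is the It\^o RP over an independent $e$-dimensional Brownian motion $w$. The starting point $(X_0,Y_0)\in\R^m\times\R^n$ is deterministic, and $0<\delta=\delta(\ve)=o(\ve)$ as $\ve\to0$.

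Since $H<1/2$, the slow equation lies outside both It\^o's and Young's theory, and it is solved with controlled RPs \cite{FH}. The averaging principle \cite{PIX,In} says that, for small $\delta$, the drift $f_1(x,y)$ may be replaced by
\[
\bar f_1(x)=\int_{\R^n}f_1(x,y)\,\mu_x(dy),
\]
where $\mu_x$ is the invariant law of the fast equation with the slow variable frozen at $x$. A large deviation principle (LDP) measures how unlikely it is that $X^{\ve,\delta}$ leaves the averaged trajectory. Random elements $Z^\ve$ of a metric space satisfy an LDP with good rate function $I$ if $I$ takes values in $[0,\infty]$, has compact sublevel sets, and
\[
\limsup_{\ve\to0}\ve\log\PP(Z^\ve\in F)\le-\inf_F I,
\qquad
\liminf_{\ve\to0}\ve\log\PP(Z^\ve\in G)\ge-\inf_G I
\]
for all closed sets $F$ and open sets $G$.

The LDP for $X^{\ve,\delta}$ in H\"older space is due to Yang and Xu \cite{YX}. They use the weak convergence method, as do the works \cite{GG,IXY,Xu} on $H>1/2$. For $H\in(1/4,1/3)$, see \cite{YX3}. The proof in \cite{YX} starts from a variational formula for mixed FBM and translates the mixed RP by random controls. It estimates the resulting system and compares it with several auxiliary processes by means of Lipschitz estimates for RDEs. It also proves that the skeleton map is weakly continuous. For equations with a single time scale there is a more direct route, due to Ledoux, Qian and Zhang \cite{LQZ}: apply the contraction principle to Schilder's theorem for the driving RP \cite{MS,FV07}. As noted in \cite{YX}, the coupling with the fast equation obstructs this route.

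We show that one concentration inequality removes the obstruction. The fast component enters the slow equation only through the averaging error
\begin{equation}\label{error}
D^{\ve,\delta}_t=\int_0^t\big[f_1(X^{\ve,\delta}_s,Y^{\ve,\delta}_s)-\bar f_1(X^{\ve,\delta}_s)\big]\,ds .
\end{equation}
Cut $[0,T]$ into blocks of length $h$, and split each increment of $D^{\ve,\delta}$ into its conditional mean and a martingale difference. The conditional means are negligible if $\delta\ll h\ll1$, because the fast motion relaxes in time $\delta$. The martingale differences are $O(h)$, because $f_1$ is bounded. Their sum therefore exceeds a fixed level with probability $O(\ee^{-c/h})$, which is negligible if $h\ll\ve$. The condition $\delta=o(\ve)$ is exactly what leaves room for such an $h$. A compactness argument shows that $X^{\ve,\delta}$ depends continuously on the driving RP and on $D^{\ve,\delta}$, the latter in the uniform norm. The contraction principle then gives both bounds and the goodness of the rate function.

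From RP theory we quote, besides the construction of $B^H$, the basic estimate for the rough integral, well-posedness of an RDE with bounded drift, and Schilder's theorem for $B^H$. None of these involves two time scales, and no result of \cite{YX} is used. The individual devices have precedents. Freezing the slow variable on blocks is Khasminskii's idea \cite{Kh}. Exponential estimates for averaging errors are familiar for Brownian systems; see for instance \cite{Gu,CL}. The splitting into conditional means and martingale differences also underlies stochastic sewing \cite{Le} and its use in averaging \cite{HL}. Our filtration is that of \cite[Remark 2.3]{In}, and we pass to the limit in an RDE in the manner of Davie \cite{Da}.

Section \ref{sec2} collects notation and quoted results, and Section \ref{sec3} states the theorem. Section \ref{sec4} proves the concentration inequality, and Section \ref{sec5} deduces the LDP. Constants $C$ and $C_R$ may change from line to line and never depend on $\ve$ or $\delta$.

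\section{Notations and Preliminaries}\label{sec2}

\textbf{Notations.} We fix $1/3<\beta<\alpha<H<1/2$. Matrices carry the Hilbert--Schmidt norm. For a path $\varphi$ we write $\varphi_{s,t}=\varphi_t-\varphi_s$. For a path or a two-parameter function we set
\[
\|\varphi\|_{\gamma,[a,b]}=\sup_{a\le s<t\le b}\frac{|\varphi_{s,t}|}{(t-s)^\gamma},
\qquad \|\varphi\|_\gamma=\|\varphi\|_{\gamma,[0,T]} .
\]
The uniform norm is $\|\cdot\|_\infty$, and $\mathcal C^\beta=\mathcal C^{\beta\text{-hld}}([0,T],\R^m)$ has the norm $|\varphi_0|+\|\varphi\|_\beta$. A function is in $C_b^3$ if it is $C^3$ and bounded together with its derivatives up to order three.

\subsection{Mixed fractional Brownian motion}

We work on a filtered probability space $(\Omega,\F,(\F_t),\PP)$ on which $w$ is an $(\F_t)$-Brownian motion and \emph{the whole path $b^H$ is $\F_0$-measurable}. Since $b^H$ and $w$ are independent, one can always take the augmentation of $\sigma(b^H)\vee\sigma(w_s:s\le t)$. The Cameron--Martin spaces of $b^H$ and $w$ are $\mathcal H^{H,d}$ and $\mathcal H^{\frac12,e}$, and $\mathcal H$ is their orthogonal sum.

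We use two classical tail bounds, valid for all $\lambda>0$. If $(M_j)_{j\le N}$ is a real martingale with $M_0=0$ and $|M_{j+1}-M_j|\le c$, the maximal Azuma--Hoeffding inequality \cite{Ho,Az} states that
\begin{equation}\label{azuma}
\PP\Big(\max_{j\le N}|M_j|>c\sqrt{2N\lambda}\Big)\le2\ee^{-\lambda}.
\end{equation}
If $\theta$ is progressively measurable and $|\theta|\le c$, the exponential martingale and Markov's inequality give
\begin{equation}\label{expmart}
\PP\Big(\Big|\int_0^T\langle\theta_r,dw_r\rangle\Big|>c\sqrt{2T\lambda}\Big)\le2\ee^{-\lambda}.
\end{equation}

\subsection{Rough Path}

An $\alpha$-H\"older RP over $\R^d$ is a pair $\Xi=(\Xi^1,\Xi^2)$, where $\Xi^1$ is the increment of a path, $\Xi^2_{s,t}=\Xi^2_{s,r}+\Xi^2_{r,t}+\Xi^1_{s,r}\otimes\Xi^1_{r,t}$ for $s\le r\le t$, and
\[
\rn{\Xi}:=\|\Xi^1\|_\alpha+\|\Xi^2\|_{2\alpha}<\infty .
\]
The distance between two RPs is $\rn{\Xi-\tilde\Xi}$. A continuous path $u$ of finite $q$-variation, $q<2$, has the Young lift $U$ given by $U^1_{s,t}=u_{s,t}$ and $U^2_{s,t}=\int_s^tu_{s,r}\otimes du_r$. Let $G\Omega_\alpha$ be the closure of the lifts of piecewise linear paths. It is separable and contains the lift of every $u\in\mathcal H^{H,d}$. The RP $B^H$ is the limit in $G\Omega_\alpha$ of the lifts of the dyadic piecewise linear interpolations of $b^H$; see \cite{CQ} and \cite[Chapter 15]{FV}. We write $\ve B^H=(\sqrt\ve B^{H,1},\ve B^{H,2})$.

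A pair $(z,z^\dagger)$ of $\beta$-H\"older paths is controlled by $\Xi$, written $(z,z^\dagger)\in\mathcal Q^\beta_\Xi$, if the remainder $z^\sharp_{s,t}=z_{s,t}-z^\dagger_s\Xi^1_{s,t}$ satisfies $\|z^\sharp\|_{2\beta}<\infty$. For matrix-valued $z$, the rough integral $\int z\,d\Xi$ is the limit of the sums of $z_s\Xi^1_{s,t}+z^\dagger_s\Xi^2_{s,t}$ over partitions with mesh tending to zero. By \cite[Theorem 4.10]{FH},
\begin{equation}\label{sewing}
\Big|\int_s^tz_r\,d\Xi_r-z_s\Xi^1_{s,t}-z^\dagger_s\Xi^2_{s,t}\Big|
\le C\rn{\Xi}\big(\|z^\dagger\|_{\beta,[s,t]}+\|z^\sharp\|_{2\beta,[s,t]}\big)(t-s)^{3\beta}.
\end{equation}
A solution $x$ of an RDE with diffusion coefficient $\sigma$ is required to satisfy $(x,\sigma(x))\in\mathcal Q^\beta_\Xi$. The integrand $z=\sigma(x)$ is then controlled, with $z^\dagger=(\nabla\sigma\,\sigma)(x)$.

\begin{prop}[{\cite[Proposition 3.3]{In}}]\label{wellposed}
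Let $\sigma\in C_b^3(\R^m,\R^{m\times d})$ and let $\mathcal S$ be a metric space. Let $f:\R^m\times\mathcal S\to\R^m$ be bounded, continuous, and Lipschitz in the first variable uniformly in the second. For every $\alpha$-H\"older RP $\Xi$ and every continuous $\psi:[0,T]\to\mathcal S$, the deterministic RDE
\[
x_t=X_0+\int_0^tf(x_s,\psi_s)\,ds+\int_0^t\sigma(x_s)\,d\Xi_s
\]
has a unique solution on $[0,T]$. For each $K>0$, the seminorm $\|x\|_\beta$ is bounded uniformly over all $\psi$ and all $\Xi$ with $\rn{\Xi}\le K$.
\end{prop}

The last quoted result is Schilder's theorem for $B^H$, which concerns the noise alone. Its $p$-variation version is due to Millet and Sanz-Sol\'e \cite{MS}.

\begin{prop}[{\cite[Section 5]{FV07}; see also \cite[Chapter 15]{FV}}]\label{schilder}
The family $\ve B^H$ satisfies an LDP on $G\Omega_\alpha$ with the good rate function $J$ given by $J(U)=\frac12\|u\|^2_{\mathcal H^{H,d}}$ if $U$ is the lift of $u\in\mathcal H^{H,d}$, and by $J=\infty$ elsewhere.
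\end{prop}

\section{Assumptions and Statement of the Main Result}\label{sec3}

The assumptions are those of \cite{YX}. There are constants $L,C_0,\beta_1,\beta_2>0$ such that the following hold for all $x,x'\in\R^m$ and $y,y'\in\R^n$.
\begin{itemize}
\item[\textbf{A1}.] $\sigma_1\in C_b^3$.
\item[\textbf{A2}.] $|f_1(x,y)|\le L$, and $|f_i(x,y)-f_i(x',y')|\le L(|x-x'|+|y-y'|)$ for $i=1,2$.
\item[\textbf{A3}.] $|\sigma_2(x,y)|\le L(1+|x|)$, and $|\sigma_2(x,y)-\sigma_2(x',y')|\le L(|x-x'|+|y-y'|)$.
\item[\textbf{A4}.] The fast coefficients are dissipative:
\begin{align*}
2\langle y-y',f_2(x,y)-f_2(x,y')\rangle+|\sigma_2(x,y)-\sigma_2(x,y')|^2&\le-\beta_1|y-y'|^2,\\
2\langle y,f_2(x,y)\rangle+|\sigma_2(x,y)|^2&\le-\beta_2|y|^2+C_0(1+|x|^2).
\end{align*}
\end{itemize}

By a solution of \eqref{sys} we mean a continuous adapted pair that satisfies the first line pathwise, as an RDE with diffusion coefficient $\sigma_1$ and driver $\ve B^H$, and the second line as an It\^o equation driven by $w$. This is the form in which the system is used in \cite{YX}. Our proof applies to every such solution.

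\begin{rem}
One may also read \eqref{sys} as a single RDE driven by the joint lift of $(b^H,w)$, whose iterated integrals against $dw$ are It\^o integrals. This reading requires some smoothness of $\sigma_2$; for $\sigma_2\in C^3$, global well-posedness is proved in \cite[Section 4]{In}. The resulting solution is a solution in our sense. Indeed, it is adapted, and the sums defining the slow integral involve only $B^H$, since $\sigma_1$ does not depend on $y$. In the sums defining the fast integral, the second-level terms have the form $a_s\int_s^t(b^H,w)_{s,r}\otimes dw_r$ with $a$ continuous and adapted. They add up to an It\^o integral whose integrand tends to zero uniformly, almost surely, as the mesh tends to zero. So they vanish in probability, and the It\^o sums remain.
\end{rem}

For $x\in\R^m$, let $Y^{x,y}$ solve the frozen equation
\[
dY^{x,y}_t=f_2(x,Y^{x,y}_t)\,dt+\sigma_2(x,Y^{x,y}_t)\,dw_t,\qquad Y^{x,y}_0=y,\quad t\ge0 .
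\]
Under \textbf{A2}--\textbf{A4} it has a unique invariant probability measure $\mu_x$ \cite[Theorem 6.3.2]{DPZ}, which defines $\bar f_1$. Clearly $|\bar f_1|\le L$, and Lemma \ref{bias} below shows that $\bar f_1$ is Lipschitz. Let $(u,v)\in\mathcal H$ and let $U$ be the lift of $u$. By Proposition \ref{wellposed}, the skeleton equation
\begin{equation}\label{skeleton}
d\tilde X_t=\bar f_1(\tilde X_t)\,dt+\sigma_1(\tilde X_t)\,dU_t,\qquad\tilde X_0=X_0,
\end{equation}
has a unique solution. We denote it by $\mathcal G^0(u,v)$; it does not depend on $v$.

\begin{thm}[Yang and Xu \cite{YX}]\label{main}
Let $H\in(1/3,1/2)$ and $1/3<\beta<H$. Assume \textbf{A1}--\textbf{A4} and $\delta=o(\ve)$. As $\ve\to0$, the family $X^{\ve,\delta}$ satisfies an LDP on $\mathcal C^\beta$ with the good rate function
\begin{align*}
I(\xi)&=\inf\Big\{\tfrac12\|u\|^2_{\mathcal H^{H,d}}:\ u\in\mathcal H^{H,d},\ \xi=\mathcal G^0(u,0)\Big\}\\
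&=\inf\Big\{\tfrac12\|(u,v)\|^2_{\mathcal H}:\ (u,v)\in\mathcal H,\ \xi=\mathcal G^0(u,v)\Big\},
\end{align*}
where $\inf\emptyset=\infty$.
\end{thm}

\section{Prior estimates}\label{sec4}

This section uses \textbf{A2}--\textbf{A4} and no RP theory. Fix $\delta,R>0$. Let $X$ be \emph{any} continuous adapted $\R^m$-valued process with
\begin{equation}\label{Rbound}
\|X\|_\infty+\|X\|_\beta\le R\quad\text{almost surely},
\end{equation}
and let $Y$, started at $Y_0$, solve
\begin{equation}\label{fast}
dY_t=\delta^{-1}f_2(X_t,Y_t)\,dt+\delta^{-1/2}\sigma_2(X_t,Y_t)\,dw_t .
\end{equation}
No independence between $X$ and $w$ is assumed. Constants $C$ depend only on the coefficients, the dimensions, $\beta$, $T$ and $Y_0$. Constants $C_R$ may also depend on $R$. By \textbf{A2} and \textbf{A3}, we have $\E\|Y\|_\infty^2<\infty$ and $|\sigma_2(X_t,Y_t)|\le L(1+R)$, so the stochastic integrals below are true martingales. Put
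\[
\kappa=\min\{\beta_1/4,\beta_2/2\},\qquad V(y)=\sqrt{1+|y|^2}.
\]
We use $V$ rather than $|y|^2$ because its gradient is bounded.

\begin{lem}\label{lyap}
There is a continuous adapted process $\theta$ with $|\theta|\le L(1+R)$ such that, for $s\le t$,
\begin{equation}\label{Vineq}
V(Y_t)\le\ee^{-\kappa(t-s)/\delta}V(Y_s)+C_R+\frac1{\sqrt\delta}\int_s^t\ee^{-\kappa(t-r)/\delta}\langle\theta_r,dw_r\rangle .
\end{equation}
Moreover, $\int V\,d\mu_x\le C_R$ whenever $|x|\le R$.
\end{lem}

\begin{proof}
We have $\nabla V=y/V$ and $\nabla^2V\le\mathrm{Id}/V$. For $|x|\le R$, assumption \textbf{A4} and $V\ge1$ give
\[
\langle\nabla V,f_2\rangle+\tfrac12\operatorname{tr}(\sigma_2^{\mathsf T}\nabla^2V\sigma_2)
\le\frac{2\langle y,f_2\rangle+|\sigma_2|^2}{2V}
\le\frac{-\beta_2(V^2-1)+C_0(1+R^2)}{2V}\le-\kappa V+C_R .
\]
It\^o's formula for $\ee^{\kappa r/\delta}V(Y_r)$ now yields \eqref{Vineq} with $\theta_r=\sigma_2(X_r,Y_r)^{\mathsf T}\nabla V(Y_r)$. The constant does not depend on $T$ or $Y_0$. Taking $X\equiv x$ and $\delta=1$, we get $\E V(Y^{x,y}_t)\le\ee^{-\kappa t}V(y)+C_R$ for all $t\ge0$. By invariance, for every $K>0$,
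\[
\int(V\wedge K)\,d\mu_x\le\int\big((\ee^{-\kappa t}V)\wedge K\big)\,d\mu_x+C_R .
\]
Let $t\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{lem}\label{bias}
The function $\bar f_1$ is globally Lipschitz. For $0\le s\le t\le T$,
\begin{equation}\label{biasineq}
\Big|\E\big[f_1(X_t,Y_t)-\bar f_1(X_t)\,\big|\,\F_s\big]\Big|\le C_R\Big((t-s)^\beta+\ee^{-\kappa(t-s)/\delta}V(Y_s)\Big).
\end{equation}
\end{lem}

\begin{proof}
Inserting the point $(x,y')$ and using \textbf{A2}--\textbf{A4} and Young's inequality, we obtain
\begin{align*}
&2\langle y-y',f_2(x,y)-f_2(x',y')\rangle+|\sigma_2(x,y)-\sigma_2(x',y')|^2\\
&\qquad\le-\beta_1|y-y'|^2+2(L+L^2)|y-y'||x-x'|+L^2|x-x'|^2
\le-2\kappa|y-y'|^2+C|x-x'|^2 .
\end{align*}
Let $(X',Y')$ also satisfy \eqref{fast} on $[s,t]$, with the same $w$. Suppose that $Y'_s$ is square integrable and that $|X-X'|\le a$ on $[s,t]$ for a constant $a$. It\^o's formula for $\ee^{2\kappa r/\delta}|Y_r-Y'_r|^2$ gives
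\[
\E\big[|Y_t-Y'_t|^2\,\big|\,\F_s\big]\le\ee^{-2\kappa(t-s)/\delta}|Y_s-Y'_s|^2+Ca^2 .
\]
Hence, with $C$ depending only on $L$ and $\kappa$,
\begin{equation}\label{couple}
\E\big[|f_1(X_t,Y_t)-f_1(X'_t,Y'_t)|\,\big|\,\F_s\big]\le Ca+L\ee^{-\kappa(t-s)/\delta}|Y_s-Y'_s| .
\end{equation}

First apply this to two frozen equations. With $\phi_t(x,y)=\E f_1(x,Y^{x,y}_t)$, it gives
\begin{equation}\label{philip}
|\phi_t(x,y)-\phi_t(x',y')|\le C|x-x'|+L\ee^{-\kappa t}|y-y'|,\qquad t\ge0 .
\end{equation}
Set $x'=x$ and integrate against $\mu_x(dy')$. Invariance and Lemma \ref{lyap} show that
\begin{equation}\label{ergodic}
|\phi_t(x,y)-\bar f_1(x)|\le C_R\,\ee^{-\kappa t}V(y),\qquad|x|\le R .
\end{equation}
Since $R$ is arbitrary, letting $t\to\infty$ in \eqref{philip} proves that $\bar f_1$ is globally Lipschitz.

Next apply \eqref{couple} with $X'\equiv X_s$, $Y'_s=Y_s$ and $a=R(t-s)^\beta$. By the Markov property of the frozen equation and Brownian scaling, $\E[f_1(X_s,Y'_t)\,|\,\F_s]=\phi_{(t-s)/\delta}(X_s,Y_s)$. Thus
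\[
\big|\E[f_1(X_t,Y_t)\,|\,\F_s]-\phi_{(t-s)/\delta}(X_s,Y_s)\big|\le CR(t-s)^\beta .
\]
Together with \eqref{ergodic} and $|\bar f_1(X_t)-\bar f_1(X_s)|\le CR(t-s)^\beta$, this proves \eqref{biasineq}.
\end{proof}

We can now prove the concentration inequality.

\begin{prop}\label{conc}
Let $D_t=\int_0^t[f_1(X_s,Y_s)-\bar f_1(X_s)]\,ds$. For every integer $N\ge1$ with $h:=T/N\ge\delta$ and every $\lambda>0$,
\[
\PP\Big(\|D\|_\infty>C_R\big(h^\beta+\delta/h+\sqrt{h\lambda}\,\big)\Big)\le(2m+2)\,\ee^{-\lambda}.
\]
\end{prop}

\begin{proof}
Put $t_k=kh$ and
\[
\zeta_k=D_{t_k,t_{k+1}},\qquad
M_j=\sum_{k<j}\big(\zeta_k-\E[\zeta_k\,|\,\F_{t_k}]\big),\qquad
S=\sum_{k=0}^NV(Y_{t_k}).
\]
The path $D$ is $2L$-Lipschitz, so the martingale $M$ has increments bounded by $4Lh$. Integrating \eqref{biasineq} with $s=t_k$ over $t\in[t_k,t_{k+1}]$ gives
\[
\big|\E[\zeta_k\,|\,\F_{t_k}]\big|\le C_R\big(h^{1+\beta}+\delta V(Y_{t_k})\big).
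\]
Therefore
\begin{equation}\label{Dsplit}
\|D\|_\infty\le2Lh+\max_{j\le N}|D_{t_j}|\le\max_{j\le N}|M_j|+C_R\big(h^\beta+\delta S\big).
\end{equation}
To bound $S$, add up \eqref{Vineq} over the $N$ blocks. Since $h\ge\delta$,
\[
S-V(Y_0)\le\ee^{-\kappa}S+C_RN+\frac{G}{\sqrt\delta},
\qquad
G:=\sum_{k<N}\int_{t_k}^{t_{k+1}}\ee^{-\kappa(t_{k+1}-r)/\delta}\langle\theta_r,dw_r\rangle .
\]
Solving for $S$ and using $\delta\le h$ again, we find
\begin{equation}\label{Sbound}
\delta S\le C_R\big(\delta/h+\sqrt h\,|G|\big).
\end{equation}
Here $G$ is an It\^o integral over $[0,T]$ whose integrand is bounded by $L(1+R)$. Apply \eqref{azuma} to each coordinate of $M$, and \eqref{expmart} to $G$. Outside an event of probability at most $(2m+2)\ee^{-\lambda}$,
\[
\max_{j\le N}|M_j|\le4L\sqrt{2mTh\lambda}\qquad\text{and}\qquad|G|\le L(1+R)\sqrt{2T\lambda}.
\]
Inserting these bounds into \eqref{Dsplit} and \eqref{Sbound} completes the proof.
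\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

The proof has three steps.

\medskip
\noindent\textbf{Step 1} (a continuous solution map). Let $\mathcal D$ be the set of $C^1$ paths $D:[0,T]\to\R^m$ with $D_0=0$ and $\|\dot D\|_\infty\le2L$. We equip it with the \emph{uniform} distance $\|D-\tilde D\|_\infty$. For $(\Xi,D)\in G\Omega_\alpha\times\mathcal D$, let $\Phi(\Xi,D)$ be the unique solution of
\begin{equation}\label{Phi}
x_t=X_0+\int_0^t\bar f_1(x_s)\,ds+D_t+\int_0^t\sigma_1(x_s)\,d\Xi_s .
\end{equation}
It is given by Proposition \ref{wellposed} with $\mathcal S=\{z\in\R^m:|z|\le2L\}$, $f(x,z)=\bar f_1(x)+z$ and $\psi=\dot D$. We claim that $\Phi:G\Omega_\alpha\times\mathcal D\to\mathcal C^\beta$ is continuous.

Let $(\Xi^k,D^k)\to(\Xi,D)$ and $x^k=\Phi(\Xi^k,D^k)$. Constants in this step do not depend on $k$. By Proposition \ref{wellposed}, $\|x^k\|_\beta\le C$. Write $\rho^k_{s,t}=x^k_{s,t}-\sigma_1(x^k_s)\Xi^{k,1}_{s,t}$ for the remainder of $x^k$, so that $\|\rho^k\|_{2\beta}<\infty$. The integrand $z=\sigma_1(x^k)$ satisfies $\|z^\dagger\|_\beta\le C$ and, by Taylor's formula, $|z^\sharp_{s,t}|\le C(|\rho^k_{s,t}|+|x^k_{s,t}|^2)$. So \eqref{sewing} gives
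\begin{equation}\label{davie}
\Big|\rho^k_{s,t}-\int_s^t\bar f_1(x^k_r)\,dr-D^k_{s,t}-(\nabla\sigma_1\,\sigma_1)(x^k_s)\,\Xi^{k,2}_{s,t}\Big|
\le C\big(1+\|\rho^k\|_{2\beta,[s,t]}\big)(t-s)^{3\beta}.
\end{equation}
Each of the three subtracted terms is bounded by $C(t-s)^{2\beta}$. Hence, on every interval $[a,b]\subset[0,T]$,
\[
\|\rho^k\|_{2\beta,[a,b]}\le C+C(b-a)^\beta\|\rho^k\|_{2\beta,[a,b]} .
\]
Choose $\tau>0$ with $C\tau^\beta\le1/2$. Absorbing the last term, we get $|\rho^k_{s,t}|\le2C(t-s)^{2\beta}$ for $t-s\le\tau$. For $t-s>\tau$ we use that $|\rho^k_{s,t}|$ is bounded uniformly in $k$. Thus $\|\rho^k\|_{2\beta}\le C$. Since $2\beta>\alpha$, it follows that $\|x^k\|_\alpha\le C$.

Bounded sets of $\alpha$-H\"older paths are relatively compact in $\mathcal C^\beta$. Let $x$ be any limit point of $(x^k)$. The bound on $\rho^k$ passes to the limit, so $(x,\sigma_1(x))\in\mathcal Q^\beta_\Xi$. Likewise, \eqref{davie} holds for $(x,\Xi,D)$ with right-hand side $C(t-s)^{3\beta}$. Sum this over partitions of $[0,t]$ with mesh tending to zero. As $3\beta>1$, we see that $x$ solves \eqref{Phi}. By uniqueness $x=\Phi(\Xi,D)$, which proves the claim.

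\medskip
\noindent\textbf{Step 2} (the averaging error is negligible). We show that the process \eqref{error} satisfies
\begin{equation}\label{superexp}
\lim_{\ve\to0}\ve\log\PP\big(\|D^{\ve,\delta}\|_\infty>\eta\big)=-\infty\qquad\text{for every }\eta>0 .
\end{equation}
Fix $K>0$ and let $A_\ve=\{\rn{\ve B^H}<K\}$, an event of positive probability for small $\ve$. Apply Proposition \ref{wellposed} with $f=f_1$ and $\psi=Y^{\ve,\delta}$. It gives $R=R(K)$, independent of $\ve$ and $\delta$, such that $X^{\ve,\delta}$ satisfies \eqref{Rbound} on $A_\ve$. Since $A_\ve\in\F_0$, the process $w$ is still an $(\F_t)$-Brownian motion under $\PP(\,\cdot\,|A_\ve)$, and the fast equation still holds. So Proposition \ref{conc} applies under this measure. Take
\[
N=\big\lceil T/\sqrt{\ve\delta}\,\big\rceil,\qquad\lambda=K/\ve .
\]
Then $h\sim\sqrt{\ve\delta}\to0$, and both $\delta/h$ and $h/\ve$ are asymptotic to $\sqrt{\delta/\ve}\to0$. For small $\ve$ we therefore have $h\ge\delta$ and $C_R(h^\beta+\delta/h+\sqrt{h\lambda})<\eta$, whence
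\[
\PP\big(\|D^{\ve,\delta}\|_\infty>\eta\big)\le(2m+2)\,\ee^{-K/\ve}+\PP\big(\rn{\ve B^H}\ge K\big).
\]
By Proposition \ref{schilder},
\[
\limsup_{\ve\to0}\ve\log\PP\big(\|D^{\ve,\delta}\|_\infty>\eta\big)\le-\min\Big\{K,\ \inf_{\rn{\Xi}\ge K}J(\Xi)\Big\}.
\]
The sublevel sets of $J$ are compact, hence bounded. Letting $K\to\infty$ proves \eqref{superexp}.

\medskip
\noindent\textbf{Step 3} (contraction). By Proposition \ref{schilder}, $(\ve B^H,0)$ satisfies an LDP on the separable metric space $G\Omega_\alpha\times\mathcal D$. Its good rate function equals $J(\Xi)$ at $(\Xi,0)$ and is infinite when $D\ne0$. The paths of $D^{\ve,\delta}$ lie in $\mathcal D$, and \eqref{superexp} says that $(\ve B^H,D^{\ve,\delta})$ and $(\ve B^H,0)$ are exponentially equivalent. An LDP with a good rate function passes to any exponentially equivalent family \cite[Theorem 4.2.13]{DZ}, so $(\ve B^H,D^{\ve,\delta})$ satisfies the same LDP.

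By \eqref{error}, the slow equation is \eqref{Phi} with $(\Xi,D)=(\ve B^H,D^{\ve,\delta})$. That is,
\[
X^{\ve,\delta}=\Phi(\ve B^H,D^{\ve,\delta})\quad\text{almost surely}.
\]
Since $\Phi$ is continuous, the contraction principle \cite[Theorem 4.2.1]{DZ} shows that $X^{\ve,\delta}$ satisfies an LDP on $\mathcal C^\beta$ with the good rate function
\[
\xi\longmapsto\inf\{J(\Xi):\ \Phi(\Xi,0)=\xi\}.
\]
Now $J$ is finite only at lifts $U$ of elements $u\in\mathcal H^{H,d}$, and $\Phi(U,0)=\mathcal G^0(u,0)$ by \eqref{skeleton}. This gives the first formula for $I$. The second follows because $\mathcal G^0(u,v)$ does not depend on $v$, so that $v=0$ is optimal. \qed

\begin{rem}
The proof uses only that $\ve B^H$ is $\F_0$-measurable and satisfies an LDP on $G\Omega_\alpha$ with a good rate function $J$. It applies unchanged to any family of drivers with these two properties, Gaussian or not, and gives the rate function $\xi\mapsto\inf\{J(\Xi):\Phi(\Xi,0)=\xi\}$.
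\end{rem}

\begin{thebibliography}{99}
\small

\bibitem{Az} K. Azuma, Weighted sums of certain dependent random variables, \emph{T\^ohoku Math. J.} 19 (1967) 357--367.

\bibitem{CL} P. Chigansky, R. Liptser, Moderate deviations for a diffusion type process in random environment, arXiv:math/0609443.

\bibitem{CQ} L. Coutin, Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, \emph{Probab. Theory Related Fields} 122 (2002) 108--140.

\bibitem{DPZ} G. Da Prato, J. Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems}, Cambridge University Press, 1996.

\bibitem{Da} A. M. Davie, Differential equations driven by rough paths: an approach via discrete approximation, \emph{Appl. Math. Res. Express} (2008), Art. ID abm009.

\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{FH} P. Friz, M. Hairer, \emph{A Course on Rough Paths}, 2nd ed., Springer, 2020.

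\bibitem{FV07} P. Friz, N. Victoir, Large deviation principle for enhanced Gaussian processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007) 775--785.

\bibitem{FV} P. Friz, N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{GG} S. Gailus, I. Gasteratos, Large deviations of slow-fast systems driven by fractional Brownian motion, arXiv:2210.03678.

\bibitem{Gu} A. Guillin, Averaging principle of SDE with small diffusion: moderate deviations, \emph{Ann. Probab.} 31 (2003) 413--443.

\bibitem{HL} M. Hairer, X.-M. Li, Averaging dynamics driven by fractional Brownian motion, \emph{Ann. Probab.} 48 (2020) 1826--1860.

\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963) 13--30.

\bibitem{In} Y. Inahama, Averaging principle for slow-fast systems of rough differential equations via controlled paths, \emph{Tohoku Math. J.} 77 (2025) 189--227. Numbering as in arXiv:2210.01334.

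\bibitem{IXY} Y. Inahama, Y. Xu, X. Yang, Large deviation principle for slow-fast system with mixed fractional Brownian motion, arXiv:2303.06626.

\bibitem{Kh} R. Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968) 260--279.

\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications, \emph{Electron. J. Probab.} 25 (2020), Paper No. 38.

\bibitem{LQZ} M. Ledoux, Z. Qian, T. Zhang, Large deviations and support theorem for diffusion processes via rough paths, \emph{Stochastic Process. Appl.} 102 (2002) 265--283.

\bibitem{MS} A. Millet, M. Sanz-Sol\'e, Large deviations for rough paths of the fractional Brownian motion, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006) 245--271.

\bibitem{PIX} B. Pei, Y. Inahama, Y. Xu, Averaging principle for fast-slow system driven by mixed fractional Brownian rough path, \emph{J. Differential Equations} 301 (2021) 202--235.

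\bibitem{Xu} W. Xu, Averaging principle and uniform large deviations for time-dependent slow-fast systems via Young-rough integration, arXiv:2611.16762.

\bibitem{YX} X. Yang, Y. Xu, Large deviation principle for slow-fast rough differential equations via controlled rough paths, arXiv:2401.00673.

\bibitem{YX3} X. Yang, Y. Xu, Large and moderate deviation for rough slow-fast system with level 3 geometric rough path, arXiv:2509.18675.

\end{thebibliography}

\end{document}
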